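\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\gbv}{\mathfrak{B}_{\alpha}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Generalised BV and Images of Intervals]{A Short Proof of the Spectral Bounds for Expanding Interval Maps on Generalised BV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C30; Secondary: 37E05, 46B70}
\keywords{Generalised bounded variation, transfer operator, expanding map, essential spectral radius}

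\begin{document}

\begin{abstract}
We give a short proof of Butterley's bounds for the spectral radius and the essential spectral radius of weighted transfer operators on generalised bounded variation. The map may have countably many branches and unbounded derivative, and the weighting is piecewise H\"older. We show that each iterate of the operator sends the indicator of an interval to a step function plus a small remainder. Summing over dyadic intervals then approximates the iterate by operators of finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many statistical properties of a piecewise expanding interval map can be read from the spectrum of its transfer operator. If the weighting is only H\"older continuous then the operator need not preserve bounded variation, and a larger space is needed. Keller~\cite{Ke} built one from local oscillations and Thomine~\cite{Th} used fractional Sobolev spaces. Butterley~\cite{Bu} used the real interpolation space between measures and $\BV$ whose index equals the H\"older exponent of the weighting. He bounded the spectral radius and the essential spectral radius on this space, allowing countably many branches and a derivative which is only in $\Lp{p}$.

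Later work treats related settings. Liverani~\cite{Li} weakened the hypotheses on the map, using spaces defined by duality with H\"older functions. Arbieto and Smania~\cite{AS,Sm} developed a general theory on Besov spaces by atomic decomposition. Both approaches require the weighting to be strictly more regular than the space, so they do not cover the borderline case considered in~\cite{Bu}. The subsequent paper~\cite{Bu2} removes the integrability condition on the derivative but concerns Keller's space.

Our purpose is to give a simpler proof of the theorem of~\cite{Bu}. The original argument proves a compact embedding and an $\Lp{q}$ embedding, mollifies the weighting, derives a Lasota--Yorke inequality in $\BV$, transfers it to the interpolation space and concludes with Hennion's covering argument~\cite{He}. None of these steps is needed here. We estimate the operator only on the indicator of a single interval, where the weighting can be replaced by one constant on each branch. Summing geometric series then gives an approximation by operators of finite rank. The only nonelementary result we quote is Nussbaum's formula for the essential spectral radius.

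Several ingredients are borrowed. Following a transfer operator on indicators of intervals is the idea of the atomic method of~\cite{AS}, and an analogue of Lemma~\ref{lem:holder} for the Besov space $B^{s}_{1,1}$ appears in~\cite{BS}. Replacing the weighting by its value of least modulus is a device from~\cite{Li}. Approximation by finite rank operators is classical, see~\cite{BK} and, for a multiresolution version,~\cite{BH}. Treating the short branches as the tail of a convergent series goes back to Rychlik~\cite{Ry}. The simplification comes from combining these in the criterion of Lemma~\ref{lem:test} and the induction of Lemma~\ref{lem:iterate}.

\section{Generalised Bounded Variation}\label{sec:gbv}

Write $\Omega=(0,1)$, $\norm{\cdot}_{q}$ for the norm of $\Lp{q}=\Lp{q}(\Omega)$, and $\abs{J}$ for the length of an interval $J$. The space $\BV$ carries the norm $\norm{g}_{\BV}=\abs{Dg}(\Omega)+\norm{g}_{1}$. Fix $\alpha\in(0,1)$. For $h\in\Lp{1}$ and $t>0$ set
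\[
K(t,h):=\inf_{g\in\BV}\bigl(\norm{h-g}_{1}+t\norm{g}_{\BV}\bigr),
\qquad
\norm{h}:=\sup_{t>0}t^{-\alpha}K(t,h),
\]
and let $\gbv:=\{h\in\Lp{1}:\norm{h}<\infty\}$. Here $K$ is the usual $K$-functional~\cite[Chapter~3]{BL}. Identifying measures with their densities, $\gbv$ is the space $\mathfrak{B}_{\alpha}(\Omega)$ of~\cite{Bu}, with the same norm.\footnote{The definition in~\cite{Bu} takes an infimum over families $\{g_{t}\}_{t>0}$ outside the supremum. This gives the same number, since the $g_{t}$ can be chosen independently. It also starts from complex measures, but a measure of finite norm is a limit in total variation of measures with $\BV$ densities and so is absolutely continuous.}

Each $K(t,\cdot)$ is a seminorm dominated by $\norm{\cdot}_{1}$. Hence, whenever $h=\sum_{i}h_{i}$ with convergence in $\Lp{1}$,
\begin{equation}\label{eq:sum}
K(t,h)\leq\sum_{i}K(t,h_{i})
\qquad\text{and}\qquad
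\norm{h}\leq\sum_{i}\norm{h_{i}}.
\end{equation}
Together with $\norm{h}_{1}=K(1,h)\leq\norm{h}$ this shows that $\gbv$ is a Banach space. For every interval $J\subset\Omega$ we have $\norm{\one_{J}}_{\BV}\leq3$, and therefore
\begin{equation}\label{eq:indicator}
K(t,\one_{J})\leq\min\{3t,\abs{J}\}.
\end{equation}

\section{Piecewise Expanding Maps}\label{sec:maps}

Let $\cZ\subset\Omega$ be a closed null set and let $\omega_{j}$ be the components, finite or countable in number, of $\Omega\setminus\cZ$. Consider a map $f\in\mathcal{C}^{1}(\Omega\setminus\cZ,\Omega)$ with $\inf\abs{f'}>1$ and a weighting $\xi:\Omega\setminus\cZ\to\bC$. Assume that, for some $H<\infty$ independent of $j$,
\begin{equation}\label{eq:weight}
\abs{\xi(x)-\xi(y)}\leq H\abs{x-y}^{\alpha}\quad(x,y\in\omega_{j}),
\qquad
S:=\sum_{j}\sup_{\omega_{j}}\abs{\xi}<\infty,
\end{equation}
and that, for some $p>1/\alpha$ (which we may take to be finite),
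\begin{equation}\label{eq:map}
\norm{f'}_{p}<\infty,\qquad\norm{\xi\cdot f'}_{\infty}<\infty.
\end{equation}
With $\xi^{(n)}:=\prod_{i=0}^{n-1}\xi\circ f^{i}$, the sequences
\[
A_{n}:=\norm{\xi^{(n)}}_{\infty},\qquad B_{n}:=\norm{\xi^{(n)}\cdot(f^{n})'}_{\infty}
\]
are finite and submultiplicative. Thus $\lambda_{1}:=\lim A_{n}^{1/n}$ and $\lambda_{2}:=\lim B_{n}^{1/n}$ exist, and $\lambda_{1}\leq\lambda_{2}<\infty$. The weighted transfer operator is\footnote{On measures this reads $\cL\mu(\eta)=\mu(\xi\cdot\abs{f'}\cdot\eta\circ f)$. It is the operator $\cL_{\xi,f}$ of~\cite{Bu}, where $f'>0$.}
\[
\cL h:=\sum_{j}(\xi\cdot h)\circ(f|_{\omega_{j}})^{-1}\cdot\one_{f\omega_{j}}.
\]
A change of variables on each branch of $f^{n}$ gives $\norm{\cL^{n}h}_{1}\leq B_{n}\norm{h}_{1}$.

\begin{main}[Butterley~\cite{Bu}]
Let $f$ and $\xi$ satisfy \eqref{eq:weight} and \eqref{eq:map}. Then $\cL$ is a bounded operator on $\gbv$, its spectral radius is at most $\lambda_{2}$, and its essential spectral radius is at most $\lambda_{1}^{\alpha}\lambda_{2}^{1-\alpha}$.
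\end{main}

Section~\ref{sec:basic} contains two lemmas about the space and Section~\ref{sec:proof} applies them to $\cL$. One point about iterates deserves comment beforehand. In~\cite[Lemma~5.3]{Bu} (arXiv version) the estimate for $\cL^{n}$ is obtained by applying the estimate for $\cL$ to the pair $(f^{n},\xi^{(n)})$. However the condition $f'\in\Lp{p}$ need not pass to $f^{n}$.\footnote{Take $f(x)=x^{2/3}$ on $(0,\frac18)$, $f(x)=2x \bmod 1$ elsewhere, $\xi(x)=x$, $\alpha=\frac12$ and $p=\frac52$. The hypotheses hold, but $(f^{2})'(x)=\frac49x^{-5/9}$ near $0$, so $(f^{2})'\notin\Lp{2}$.} The proof below uses this condition only for $f$ itself.

\section{Two Properties of $\gbv$}\label{sec:basic}

The first lemma says that a H\"older function on a short interval is close in $\gbv$ to any one of its values.

\begin{lemma}\label{lem:holder}
Let $J\subset\Omega$ be an interval and let $u:\overline{J}\to\bC$ be $\alpha$-H\"older with constant $H$. Then $\norm{(u-u(x_{0}))\one_{J}}\leq4H\abs{J}$ for every $x_{0}\in\overline{J}$.
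\end{lemma}

\begin{proof}
We may assume that $u(x_{0})=0$. Fix $t>0$. For $x\in J$ let $\pi(x)$ be the last point of the grid $x_{0}+t\bZ$ met on the way from $x_{0}$ to $x$, and put $g:=(u\circ\pi)\one_{J}$. Then $\norm{u\one_{J}-g}_{1}\leq Ht^{\alpha}\abs{J}$.

Moving away from $x_{0}$ within $J$, the function $g$ starts at $0$ and jumps by at most $Ht^{\alpha}$ at each further grid point. There are at most $\abs{J}/t$ such points. So $g$ is a combination of at most $\abs{J}/t$ indicators of intervals, each running from a grid point to an end of $J$, with coefficients of modulus at most $Ht^{\alpha}$. Hence $t\norm{g}_{\BV}\leq3Ht^{\alpha}\abs{J}$ and $K(t,u\one_{J})\leq4Ht^{\alpha}\abs{J}$.
\end{proof}

The second lemma says that an operator can be estimated by testing it on intervals. For $k\geq0$ let $E_{k}$ be the operator which averages over each dyadic interval of length $2^{-k}$, and let $E_{-1}:=0$. Each $E_{k}$ has norm at most $1$ on $\Lp{1}$ and finite-dimensional range contained in $\gbv$. In particular it is a bounded operator of finite rank on $\gbv$.

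\begin{lemma}\label{lem:test}
Let $T$ be a bounded operator on $\Lp{1}$, let $\theta>1-\alpha$ and $a,b,d\geq0$, and let $N\geq0$ be an integer. Suppose that
\[
K(t,T\one_{Q})\leq\min\{at,b\abs{Q}\}+d\,t^{\alpha}\abs{Q}^{\theta}
\]
for all $t>0$ and all open intervals $Q\subset\Omega$ with $\abs{Q}\leq2^{-N}$. Then
\[
\norm{Th-TE_{N-1}h}\leq C\bigl(a^{\alpha}b^{1-\alpha}+d\,2^{-N(\theta+\alpha-1)}\bigr)\norm{h}
\]
for all $h\in\gbv$, where $C$ depends only on $\alpha$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\norm{h}\leq1$. On an open interval $Q$, a function $g\in\BV$ differs from its average by at most $\abs{Dg}(Q)$. Thus $\norm{g-E_{k}g}_{1}\leq2^{-k}\norm{g}_{\BV}$, which is also true for $k=-1$. Writing $h=(h-g)+g$ we get
\[
\norm{h-E_{k}h}_{1}\leq2K(2^{-k},h)\leq2\cdot2^{-k\alpha}\qquad(k\geq-1).
\]
Consequently $h-E_{N-1}h=\sum_{k\geq N}h_{k}$ in $\Lp{1}$, where
\[
h_{k}:=E_{k}h-E_{k-1}h=E_{k}(h-E_{k-1}h),\qquad\norm{h_{k}}_{1}\leq4\cdot2^{-k\alpha}.
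\]
Each $h_{k}$ is a combination of indicators of disjoint intervals of length $2^{-k}$, and the moduli of its coefficients add up to $2^{k}\norm{h_{k}}_{1}\leq4\cdot2^{k(1-\alpha)}$. By \eqref{eq:sum} and the hypothesis,
\[
K(t,Th-TE_{N-1}h)\leq4\sum_{k\in\bZ}\min\bigl\{at\,2^{k(1-\alpha)},\,b\,2^{-k\alpha}\bigr\}+4d\,t^{\alpha}\sum_{k\geq N}2^{-k(\theta+\alpha-1)}.
\]
The first sum vanishes if $ab=0$. Otherwise it splits at $2^{k}=b/(at)$ into two geometric series, each with largest term at most $(at)^{\alpha}b^{1-\alpha}$. The second sum is also geometric. Dividing by $t^{\alpha}$ gives the claim.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Put $\theta:=1-1/p$, so that $1-\alpha<\theta<1$. For $n\geq1$ let $\cP_{n}$ be the collection of nonempty sets $\omega_{j_{0}}\cap f^{-1}\omega_{j_{1}}\cap\dots\cap f^{-(n-1)}\omega_{j_{n-1}}$. These are disjoint open intervals, each mapped diffeomorphically onto its image by $f^{n}$. For an open interval $Q\subset\Omega$ let $\cP_{n}(Q)$ consist of the nonempty sets $Q\cap\omega$ with $\omega\in\cP_{n}$, and let
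\[
\sigma_{n}(Q):=\sum_{\omega\in\cP_{n},\ \omega\cap Q\neq\emptyset}\ \sup_{\omega}\abs{\xi^{(n)}}\ \leq\ S^{n}.
\]
We look for decompositions of the form
\begin{equation}\label{eq:dec}
\cL^{n}\one_{Q}=\sum_{P\in\cP_{n}(Q)}c_{P}\one_{f^{n}P}+r,
\qquad\text{where}\quad\abs{c_{P}}\leq\inf_{P}\abs{\xi^{(n)}}.
\end{equation}
The bound on the constants $c_{P}$ gives $\abs{c_{P}}\,\abs{f^{n}P}\leq\int_{P}\abs{\xi^{(n)}\cdot(f^{n})'}$. Hence
\begin{equation}\label{eq:coef}
\sum_{P}\abs{c_{P}}\leq\sigma_{n}(Q),\qquad\sum_{P}\abs{c_{P}}\,\abs{f^{n}P}\leq B_{n}\abs{Q}.
\end{equation}
So, by \eqref{eq:sum} and \eqref{eq:indicator}, any decomposition \eqref{eq:dec} yields
\begin{equation}\label{eq:K}
K(t,\cL^{n}\one_{Q})\leq\min\{3\sigma_{n}(Q)\,t,\,B_{n}\abs{Q}\}+t^{\alpha}\norm{r}.
\end{equation}
To apply Lemma~\ref{lem:test} it remains to make $\norm{r}$ of order $\abs{Q}^{\theta}$.

\begin{lemma}\label{lem:one}
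For $n=1$ every open interval $Q\subset\Omega$ admits a decomposition \eqref{eq:dec} with $\norm{r}\leq C_{1}\abs{Q}^{\theta}$, where $C_{1}:=4H\norm{f'}_{p}$. Moreover $\cL$ is bounded on $\gbv$.
\end{lemma}

\begin{proof}
We have $\cL\one_{Q}=\sum_{P\in\cP_{1}(Q)}u_{P}\one_{fP}$ with $u_{P}:=\xi\circ(f|_{P})^{-1}$. Since $(f|_{P})^{-1}$ is a contraction, $u_{P}$ is $\alpha$-H\"older with constant $H$, and it extends to the closure of $fP$. Let $c_{P}$ be a value of least modulus of this extension. Then $\abs{c_{P}}=\inf_{P}\abs{\xi}$ and $r=\sum_{P}(u_{P}-c_{P})\one_{fP}$. By \eqref{eq:sum}, Lemma~\ref{lem:holder} and H\"older's inequality,
\[
\norm{r}\leq4H\sum_{P}\abs{fP}=4H\int_{Q}\abs{f'}\leq C_{1}\abs{Q}^{\theta}.
\]
By \eqref{eq:K}, Lemma~\ref{lem:test} applies to $T=\cL$ with $N=0$ and $(a,b,d)=(3S,B_{1},C_{1})$. As $E_{-1}=0$, it shows that $\cL$ is bounded on $\gbv$.
\end{proof}

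\begin{lemma}\label{lem:iterate}
For each $n\geq1$ there is $C_{n}<\infty$ such that every open interval $Q\subset\Omega$ admits a decomposition \eqref{eq:dec} with $\norm{r}\leq C_{n}\abs{Q}^{\theta}$.
\end{lemma}

\begin{proof}
Suppose that we have such a decomposition for $n$. Apply $\cL$ to it and use Lemma~\ref{lem:one} on each interval $f^{n}P$. This gives
\[
\cL^{n+1}\one_{Q}=\sum_{P,j}c_{P}\,c_{P,j}\,\one_{f(f^{n}P\cap\omega_{j})}+\Bigl(\cL r+\sum_{P}c_{P}\,r_{P}\Bigr),
\]
where $j$ runs over the indices for which $\omega_{j}$ meets $f^{n}P$, and where $\abs{c_{P,j}}\leq\inf_{f^{n}P\cap\omega_{j}}\abs{\xi}$ and $\norm{r_{P}}\leq C_{1}\abs{f^{n}P}^{\theta}$. Both series converge absolutely in $\Lp{1}$ because $S<\infty$.

The corresponding sets $P'=P\cap f^{-n}\omega_{j}$ are exactly the elements of $\cP_{n+1}(Q)$. They satisfy $f^{n+1}P'=f(f^{n}P\cap\omega_{j})$ and $\abs{c_{P}\,c_{P,j}}\leq\inf_{P'}\abs{\xi^{(n+1)}}$. So we have a decomposition \eqref{eq:dec} for $n+1$. By H\"older's inequality and \eqref{eq:coef},
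\[
\sum_{P}\abs{c_{P}}\,\abs{f^{n}P}^{\theta}
\leq\Bigl(\sum_{P}\abs{c_{P}}\Bigr)^{1-\theta}\Bigl(\sum_{P}\abs{c_{P}}\,\abs{f^{n}P}\Bigr)^{\theta}
\leq S^{n(1-\theta)}B_{n}^{\theta}\abs{Q}^{\theta}.
\]
We may therefore take $C_{n+1}:=\norm{\cL}\,C_{n}+C_{1}S^{n(1-\theta)}B_{n}^{\theta}$, where $\norm{\cL}$ is the operator norm on $\gbv$.
\end{proof}

We can now deduce the spectral bounds. Fix $n$. An open interval $Q$ meets at most two elements of $\cP_{n}$ which it does not contain. So if $\abs{Q}\leq2^{-N}$ then
\[
\sigma_{n}(Q)\leq2A_{n}+\tau_{N},
\qquad\text{where}\quad
\tau_{N}:=\sum_{\omega\in\cP_{n},\ \abs{\omega}\leq2^{-N}}\ \sup_{\omega}\abs{\xi^{(n)}}.
\]
The sum over all of $\cP_{n}$ converges, so $\tau_{N}\to0$ as $N\to\infty$. By \eqref{eq:K} and Lemma~\ref{lem:iterate}, we may apply Lemma~\ref{lem:test} to $T=\cL^{n}$ with $(a,b,d)=(6A_{n}+3\tau_{N},B_{n},C_{n})$. This gives
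\begin{equation}\label{eq:final}
\limsup_{N\to\infty}\,\norm{\cL^{n}-\cL^{n}E_{N-1}}\leq C\,(6A_{n})^{\alpha}B_{n}^{1-\alpha},
\end{equation}
with $C$ independent of $n$.

Recall that the essential spectral radius $r_{\mathrm{ess}}(T)$ of a bounded operator $T$ on a complex Banach space is the least $\rho\geq0$ such that every spectral point of modulus greater than $\rho$ is an isolated eigenvalue of finite algebraic multiplicity. Nussbaum's formula~\cite{Nu} states that
\[
r_{\mathrm{ess}}(T)=\lim_{n\to\infty}\bigl(\inf\{\norm{T^{n}-F}:F\text{ compact}\}\bigr)^{1/n}.
\]
The operators $\cL^{n}E_{N-1}$ have finite rank, so \eqref{eq:final} yields $r_{\mathrm{ess}}(\cL)\leq\lambda_{1}^{\alpha}\lambda_{2}^{1-\alpha}$.

In particular $r_{\mathrm{ess}}(\cL)\leq\lambda_{2}$, so a spectral point $z$ with $\abs{z}>\lambda_{2}$ would have an eigenfunction $h\neq0$. Then $\abs{z}^{n}\norm{h}_{1}=\norm{\cL^{n}h}_{1}\leq B_{n}\norm{h}_{1}$ for every $n$, which forces $\abs{z}\leq\lambda_{2}$. Hence the spectral radius is at most $\lambda_{2}$. \qed

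\end{document}
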